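\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE\bf A Short Proof of the Wang--Xue--Zong Bound}
\smallskip
\centerline{\LARGE\bf for Borsuk's Problem}

\vspace{0.6cm}
\centerline{\begin{minipage}{12.5cm}
{\bf Abstract.} Boltyanski and Gohberg conjectured in 1965 that $2^n$ parts of smaller diameter suffice to partition a bounded set in an $n$-dimensional normed space. In 2022, Wang, Xue and Zong showed that $2^{n}((n+1)\log (n+1)+(n+1)\log \log (n+1)+5n+5)$ parts suffice. We give a self-contained proof of their theorem by computing one expected volume. It uses no lifting, no covering density, no net or packing, and no Brunn--Minkowski inequality. For $n\ge 2$ it gives the slightly smaller bound $2^n(n\log n+n\log\log n+5n)$, with an explicit decrease of the diameter.
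\end{minipage}}

\vspace{0.6cm}
\noindent
{\LARGE\bf 1. Introduction}

\bigskip\noindent
Let $M_C=(\mathbb{R}^n,\|\cdot\|_C)$ be the normed space with unit ball $C$ (called a metric space in \cite{WXZ}). The {\it diameter} of a bounded set $S\subseteq M_C$ is
$$d_C(S)=\sup\{\|{\bf x}-{\bf y}\|_C:\ {\bf x},{\bf y}\in S\}.$$
We always assume that $S$ has at least two points, and write $b_C(S)$ for the least number of parts in a partition of $S$ into sets of diameter less than $d_C(S)$. Logarithms are natural.

In 1933, K. Borsuk \cite{Borsuk} asked whether $n+1$ parts are always enough when the norm is Euclidean. For that norm, O. Schramm \cite{Schramm} obtained the upper bound $(\sqrt{3/2}+o(1))^n$ in 1988, and J. Kahn and G. Kalai \cite{KK} answered Borsuk's question in the negative in 1993.

Other norms can require many more parts. In the maximum norm, any two vertices of a cube realize its diameter, so the cube needs $2^n$ parts. In 1957, B. Gr\"unbaum \cite{Grunbaum} showed that four parts suffice in every normed plane. In 1965, V. G. Boltyanski and I. T. Gohberg \cite{BG} predicted that the cube is extremal in all dimensions.

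\bigskip\noindent
{\bf Boltyanski--Gohberg conjecture.} {\it No bounded set $S$ in an $n$-dimensional normed space $M_C$ has $b_C(S)>2^n$.}

\bigskip
To state the general upper bounds, put
$$t_n=n\log n+n\log\log n+5n,\qquad n\ge 2.$$
The 1997 covering estimates of C. A. Rogers and C. Zong \cite{RZ} give $b_C(S)\le\binom{2n}{n}t_n$. In 2022, J. Wang, F. Xue and C. Zong \cite{WXZ} reached the conjectured exponential order by proving
$$b_C(S)\le 2^n\,t_{n+1}.\eqno(1.1)$$
Bounds of the same order follow from two papers of 2026, one by Y. Gorodzha \cite{Gorodzha} and one by A. I. Bikeev, V. A. Voronov and A. M. Raigorodskii \cite{BVR}. Section 2 compares these arguments with ours. The purpose of this note is a short proof, from first principles, of the following form of (1.1).

\bigskip\noindent
{\bf Theorem 1.1.} {\it Let $S$ be a bounded set in an $n$-dimensional normed space $M_C$, where $n\ge2$. Then $S$ has a partition into at most $2^nt_n$ sets, each of diameter at most $(1-1/t_n)\,d_C(S)$. In particular,}
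$$b_C(S)\le 2^n(n\log n+n\log\log n+5n).$$

\medskip\noindent
{\bf Remark 1.1.} We have $t_n<t_{n+1}$, and for $n=1$ two parts suffice: cut $S$ at the midpoint of its convex hull. Hence (1.1) follows in every dimension.

\vspace{0.6cm}
\noindent
{\LARGE\bf 2. Covering by Homothets}

\bigskip\noindent
A {\it convex body} is a compact convex set with nonempty interior. For a convex body $K\subset\mathbb{R}^n$, let $h(K)$ be the least number of sets ${\bf z}+\lambda K$ with $0<\lambda<1$ needed to cover $K$. H. Hadwiger \cite{Hadwiger} conjectured in 1957 that $h(K)\le 2^n$. Such a covering splits $K$ into parts of smaller diameter in every norm \cite{BG}. The sign of the ratio plays no role in this last statement, and we shall use a negative ratio. Write $\overline S$ for the closed convex hull of $S$.

\bigskip\noindent
{\bf Lemma 2.1.} {\it Let $\lambda>0$. If $m$ translates of $-\lambda\overline S$ cover $S$, then $S$ has a partition into at most $m$ sets of diameter at most $\lambda\, d_C(S)$.}

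\medskip\noindent
{\bf Proof.} Taking the closed convex hull, reflecting and translating all preserve the diameter, so each translate has diameter $\lambda\,d_C(S)$. Assign each point of $S$ to the first translate that contains it. \hfill$\Box$

\bigskip
The advantage of the negative ratio is that ${\bf z}-K$ contains a point ${\bf x}\in K$ exactly when ${\bf z}\in{\bf x}+K$, and ${\bf x}+K$ is a subset of $2K$ of relative volume $2^{-n}$, whether or not $K$ is symmetric. This is the volume comparison that L. Danzer and B. Gr\"unbaum \cite{DG} used for antipodal sets.

The closest earlier arguments are the following. None of their results is used in Section 3.

\begin{itemize}
\item Wang, Xue and Zong \cite{WXZ} lift $K$ to a symmetric body in $\mathbb{R}^{n+1}$ and show that this doubles the partition number in the norm of the difference body. They then apply two theorems. By Rogers and Zong \cite{RZ}, a convex body $A$ can be covered by at most $\theta(B)\vol(A-B)/\vol(B)$ translates of a convex body $B$, where $\theta(B)$ is the translative covering density. By Rogers \cite{Rogers}, $\theta(B)\le t_n$ in dimension $n$. (M. Nasz\'odi \cite{Naszodi} reproves the latter with a net and a greedy algorithm.)

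\item Gorodzha \cite{Gorodzha} proves $h(K)\le 2^n(n\log n+n\log\log n+O(n))$ for all convex bodies. This is a harder covering problem than ours. His proof combines an energy-minimizing measure, a large symmetric subset of $K$, a net and a greedy algorithm.

\item Bikeev, Voronov and Raigorodskii \cite[Theorem 1]{BVR} cover $S$ by randomly placed balls of the norm. They construct a net, bound its size by a packing argument, estimate the probability of covering a point by the Brunn--Minkowski inequality, and take a union bound. Their theorem yields $b_C(S)\le e\,2^n(n\log(4n+1)+1)$, where the extra factor $e$ comes from the chosen spacing of the net.
\end{itemize}

With Lemma 2.1 in hand, the number $2^nt_n$ could also be deduced from \cite{Rogers,RZ} by taking $A=K$, $B=-\lambda K$ and $\lambda\to1$. That would leave the work inside those two theorems, which first build a thin covering of the whole space and then average over its translates to cover $K$. We cover $K$ directly instead.

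The idea of covering almost everything at random and then enlarging the bodies slightly is due to Rogers \cite{Rogers}. Measure also takes the place of a net in the greedy covering argument of J. H. Rolfes and F. Vallentin \cite{RV}. Our contribution is the observation that, for negative homothets, these ideas prove the whole theorem in a few lines. The body to be covered, the region of the random points and the small set that detects holes are all homothets of $K$, so their volumes are known exactly.

\vspace{0.6cm}
\noindent
{\LARGE\bf 3. Proof of the Theorem}

\bigskip\noindent
We need two facts about a convex body $K\subset\mathbb{R}^n$: for $\alpha,\beta>0$,
$$\alpha K+\beta K=(\alpha+\beta)K\qquad\mbox{and}\qquad \vol(\alpha K)=\alpha^n\vol(K).$$

\medskip\noindent
{\bf Lemma 3.1.} {\it Let $K\subset\mathbb{R}^n$ be a convex body, $n\ge1$, and let $t>0$ satisfy
$$t\ge n\log(t+1)+2n+1.\eqno(3.1)$$
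Then $K$ can be covered by $m=\lfloor 2^nt\rfloor$ translates of $-(1-1/t)K$.}

\medskip\noindent
{\bf Proof.} Translate and scale $K$ so that it contains the origin and has volume $1$. Put $\eps=1/t$ and $p=2^{-n}(1-2\eps)^n$. By (3.1) we have $\eps<1/3$, so $0<p<1$. Bernoulli's inequality and (3.1) give
$$mp>t(1-2\eps)^n-1\ge t-2n-1\ge n\log(t+1).\eqno(3.2)$$

Choose ${\bf z}_1,\ldots,{\bf z}_m$ independently and uniformly in $2K$. Call a point ${\bf y}\in(1+\eps)K$ {\it bad} if ${\bf y}+(1-2\eps)K$ contains none of the ${\bf z}_i$. The set ${\bf y}+(1-2\eps)K$ lies in $(2-\eps)K\subseteq 2K$ and occupies the fraction $p$ of the volume of $2K$, so each ${\bf y}$ is bad with probability $(1-p)^m$. By Fubini's theorem and (3.2), the expected volume of the set of bad points is
$$(1+\eps)^n(1-p)^m\le(1+\eps)^ne^{-mp}<\left(\frac{1+\eps}{t+1}\right)^n=\eps^n.$$
Fix ${\bf z}_1,\ldots,{\bf z}_m$ for which the set of bad points has volume less than $\eps^n$.

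Let ${\bf x}\in K$. The set ${\bf x}+\eps K$ lies in $(1+\eps)K$ and has volume $\eps^n$, so it contains a point ${\bf y}$ that is not bad. Hence, for some $i$,
$${\bf z}_i\in{\bf y}+(1-2\eps)K\subseteq{\bf x}+\eps K+(1-2\eps)K={\bf x}+(1-\eps)K.$$
This says that ${\bf x}\in{\bf z}_i-(1-\eps)K$. \hfill$\Box$

\bigskip\noindent
{\bf Proof of Theorem 1.1.} We check that $t=t_n$ satisfies (3.1). Since $\log n>1/2$ and $-1<\log\log n\le\log n-1$, we have $t_n>0$ and
$$t_n+1\le n(2\log n+5)<12\,n\log n.$$
As $\log 12<5/2$ and $n\ge2$, it follows that
$$n\log(t_n+1)+2n+1<n\log n+n\log\log n+\tfrac92n+1\le t_n.$$

The set $\overline S$ is a convex body in its affine hull, whose dimension $k$ satisfies $1\le k\le n$. With $t=t_n$ fixed, (3.1) remains true when $n$ is replaced by $k$. By Lemma 3.1, $\overline S$ is covered by at most $2^kt_n\le2^nt_n$ translates of $-(1-1/t_n)\overline S$. Lemma 2.1 gives the required partition. \hfill$\Box$

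\begin{thebibliography}{99}

\bibitem{BVR} A. I. Bikeev, V. A. Voronov and A. M. Raigorodskii, Upper bounds for covering sets in $\ell_p^n$ by $\ell_p$-balls of prescribed diameter, arXiv:2611.35729 (2026).

\bibitem{BG} V. G. Boltyanski and I. T. Gohberg, {\it Results and Problems in Combinatorial Geometry}, Nauka, Moscow, 1965; English translation, Cambridge University Press, 1985.

\bibitem{Borsuk} K. Borsuk, Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are, {\it Fund. Math.} {\bf 20} (1933), 177--190.

\bibitem{DG} L. Danzer and B. Gr\"unbaum, \"Uber zwei Probleme bez\"uglich konvexer K\"orper von P. Erd\H{o}s und von V. L. Klee, {\it Math. Z.} {\bf 79} (1962), 95--99.

\bibitem{Gorodzha} Y. Gorodzha, Fractional illumination and the optimal exponential rate in Hadwiger's covering conjecture, arXiv:2609.23913 (2026).

\bibitem{Grunbaum} B. Gr\"unbaum, Borsuk's partition conjecture in Minkowski planes, {\it Bull. Res. Council Israel} {\bf 7F} (1957), 25--30.

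\bibitem{Hadwiger} H. Hadwiger, Ungel\"oste Probleme Nr. 20, {\it Elem. Math.} {\bf 12} (1957), 121.

\bibitem{KK} J. Kahn and G. Kalai, A counterexample to Borsuk's conjecture, {\it Bull. Amer. Math. Soc.} {\bf 29} (1993), 60--62.

\bibitem{Naszodi} M. Nasz\'odi, On some covering problems in geometry, {\it Proc. Amer. Math. Soc.} {\bf 144} (2016), 3555--3562; arXiv:1404.1691.

\bibitem{Rogers} C. A. Rogers, A note on coverings, {\it Mathematika} {\bf 4} (1957), 1--6.

\bibitem{RZ} C. A. Rogers and C. Zong, Covering convex bodies by translates of convex bodies, {\it Mathematika} {\bf 44} (1997), 215--218.

\bibitem{RV} J. H. Rolfes and F. Vallentin, Covering compact metric spaces greedily, {\it Acta Math. Hungar.} {\bf 155} (2018), 130--140; arXiv:1710.06002.

\bibitem{Schramm} O. Schramm, Illuminating sets of constant width, {\it Mathematika} {\bf 35} (1988), 180--189.

\bibitem{WXZ} J. Wang, F. Xue and C. Zong, Borsuk's problem in metric spaces, arXiv:2210.06264 (2022).

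\end{thebibliography}

\end{document}
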